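\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{conv}[prop]{Convention}
\newtheorem{remarks}[prop]{Remarks}

\newcommand{\mc}{\mathbb{C}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}_N}
\newcommand{\Hb}{\bar{\mathcal{H}}}

\title{Cyclic $6j$-Symbols from a Telescoping Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
\noindent D'apr\`es un th\'eor\`eme de Baseilhac, l'\'el\'ement canonique d'une
extension du double de Heisenberg de l'alg\`ebre de Weyl $\W$ fournit tous les
$6j$-symboles cycliques. Nous en donnons une preuve directe, normalisation comprise,
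\`a l'aide d'une somme t\'elescopique et d'un d\'eterminant de Vandermonde.
\end{abstract}

\renewcommand{\abstractname}{Abstract}
\begin{abstract}
\noindent By a theorem of Baseilhac, the canonical element of an extension of the
Heisenberg double of the Weyl algebra $\W$ yields all cyclic $6j$-symbols. We give a
direct proof, normalization included, by means of one telescoping sum and one
Vandermonde determinant.
\end{abstract}

\section{Introduction}

The quantum hyperbolic invariants of $3$-manifolds \cite{BB} are built from the
$6j$-symbols of the cyclic representations of $\W$, a quantum Borel algebra of
$sl(2,\mc)$ at a root of unity $\omega$ of odd order $N$. Kashaev \cite{K1} stated a
formula for these symbols, with a scalar factor left as a cyclic hypergeometric sum.
Baseilhac \cite[Prop.~5.1, 5.4, 5.7, Cor.~5.8]{B} identified them, and also the
Clebsch--Gordan operators, with images of the canonical element $R_\omega$ of an
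extended Heisenberg double, and gave the scalar as a product.

\smallskip

The proof in \cite{B} splits $R_\omega$ into a Gaussian factor and a cyclic
dilogarithm, moves the Gaussian factors to the left, and cancels them by their own
pentagon equation. It then applies the five-term identity of Faddeev and Kashaev
\cite{FK}, which takes two long noncommutative computations. The inverse matrices come
from a summation formula of \cite{KMS}, and the scalar from a determinant computation
whose details are omitted. Later treatments of the five-term identity \cite{Kim,I1}
follow the method of \cite{FK}. To pass from the eigenvalues of the normalized
dilogarithm to its matrix entries one uses, in addition, a form of Baxter's summation
identity \cite{Bax,AP,KMS}. The recent proof of that identity by McPhail-Snyder
\cite{M}, which also lifts it to an identity of meromorphic functions, relies on
Faddeev's noncompact dilogarithm and on the classical five-term relation.

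\smallskip

Here we prove Baseilhac's theorem, for every odd $N\geq3$ and every regular triple,
from the first-order recurrence (\ref{rec}) for the matrix entries. Entry by entry,
the equation defining the $6j$-symbols is a single sum over $\mz/N\mz$, and this sum
telescopes. The scalar is then read off from a Vandermonde determinant. No summation
formula or pentagon identity is assumed, and no dilogarithm is commuted past another
operator. The Faddeev--Kashaev identity comes out along the way.

\smallskip

The objects and the final formulas are those of \cite{FK,K1,K2,B}, and the approach
through matrix entries is that of \cite{K1}. Our sum is a root of unity version of
the Durfee rectangle identity, which is well known to be the coefficient form of the
$q$-dilogarithm pentagon \cite[Ch.~II]{Z}. Recurrences for cyclic sums, and the use
of a circulant determinant and a limit to normalize them, go back to the chiral Potts
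literature \cite{Bax,KMS}, \cite[\S9.3]{AP}. The simplification comes from two
observations. In the symmetric form (\ref{durfee}), one line of telescoping accounts
for all entries of the $6j$-symbol. Moreover, only a degenerate case of Baxter's
determinant is needed, and that case is Vandermonde's.

\medskip

The article is arranged as follows. In \S\ref{reps} we fix the representations. The
three identities we need are proved in \S\ref{dilog}. In \S\ref{double} we define
$R_\omega$ and compute its matrix. In \S\ref{sixj} we treat the Clebsch--Gordan
operators (Proposition \ref{CG}) and prove the main result (Proposition \ref{main}
and Corollary \ref{maincor}). The scalar is an $N$-th root, and its determination is
dealt with in Proposition \ref{main} ii) and Remarks \ref{rems}. We do not revisit the
symmetrized symbols constructed from this result in \cite[\S6]{B}.

\section{Cyclic representations of $\W$}\label{reps}

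Let $N=2P+1\geq3$ and $\omega=\exp(2\pi\sqrt{-1}/N)$. Unless a range is given, indices
run over $\mz_N=\mz/N\mz$. In exponents of $\omega$, $1/2$ means $P+1$. We put
$\delta_N(n)=1$ if $n=0$ in $\mz_N$, and $\delta_N(n)=0$ otherwise. On $\mc^N$, with
basis $(e_j)$, let $Xe_j=e_{j+1}$, $Ze_j=\omega^je_j$ and $Y=\omega^{1/2}XZ$. Then
\begin{equation}\label{XYZ}
ZX=\omega XZ,\qquad ZY=\omega YZ,\qquad Y^ne_j=\omega^{nj+n^2/2}e_{j+n},\qquad
\omega^{n^2/2}Y^n=Z^nX^n .
\end{equation}
Each of $X,Y,Z$ has $N$-th power $1$ and is conjugate to $\omega$ times itself. So its
eigenvalues are the $N$-th roots of unity, each occurring once.

\smallskip

The Hopf algebra $\W$ has generators $E^{\pm1},D$, with
\[
ED=\omega DE,\qquad \Delta(E)=E\otimes E,\qquad \Delta(D)=E\otimes D+D\otimes 1 .
\]

\begin{defi}
A representation is \emph{cyclic} if $D$ acts invertibly. A representation $\rho$ on
$V_\rho=\mc^N$ is \emph{standard} if $\rho(E)=a_\rho^2Z$ and
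$\rho(D)=a_\rho y_\rho X$ with $a_\rho,y_\rho\in\mc^*$. A sequence of representations
is \emph{regular} if all tensor products of consecutive terms are cyclic.
\end{defi}

Standard representations are irreducible, since $X$ and $Z$ generate
${\rm End}(\mc^N)$. Conversely, in an irreducible cyclic representation the central
elements $E^N,D^N$ act by nonzero scalars (Schur's lemma holds in countable dimension
over $\mc$). If $e_0$ is an eigenvector of $E$ with eigenvalue $a^2$ and
$D^N=(ay)^N$, the representation is standard in the basis $e_j=(ay)^{-j}D^je_0$. So we
only consider standard representations.

\smallskip

The $q$-binomial formula gives $\Delta(D^N)=E^N\otimes D^N+D^N\otimes1$. Hence $D^N$
acts on $V_\rho\otimes V_\mu$ by the scalar $(a_{\rho\mu}y_{\rho\mu})^N$, where
\begin{equation}\label{prod}
a_{\rho\mu}=a_\rho a_\mu,\qquad y_{\rho\mu}^N=a_\rho^Ny_\mu^N+y_\rho^Na_\mu^{-N}.
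\end{equation}
For a regular pair $y_{\rho\mu}\neq0$, and a choice of this root defines a standard
representation $\rho\mu$. The law (\ref{prod}) is associative. For a regular triple we
choose the roots $y_{\rho\mu},y_{\mu\nu},y_{\rho\mu\nu}\in\mc^*$ arbitrarily, and use
the last one for both $(\rho\mu)\nu$ and $\rho(\mu\nu)$.

\section{The cyclic dilogarithm}\label{dilog}

Let $\Gamma=\{(u,v)\in(\mc^*)^2 : u^N+v^N=1\}$. For $p=(u,v)\in\Gamma$, and for a
number or matrix $A$ with $A^N=1$, put
\[
w_p(n)=\prod_{s=1}^n\frac{v}{1-u\omega^s},\qquad
\Psi_p(A)=\sum_n\omega^{n^2/2}\,w_p(n)\,A^n .
\]
Since $w_p(N)=w_p(0)=1$, the function $w_p$ is defined on $\mz_N$, and it never
vanishes. In the notation of \cite{B}, $w_{(x/z,y/z)}(n)=\omega(x,y,z\vert n)$. Note
that $w_p\to\delta_N$ as $p\to(1,0)$. We have
\begin{equation}\label{rec}
(1-u\omega^n)\,w_p(n)=v\,w_p(n-1),
\end{equation}
and, iterating $d\geq0$ times,
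\begin{equation}\label{iter}
\omega^{-nd}\,w_p(n-d)=v^{-d}\,w_p(n)\,Q_d(\omega^{-n}),\qquad
Q_d(t)=\prod_{s=0}^{d-1}(t-u\omega^{-s}).
\end{equation}
The normalizing functions of \cite{B} are
\[
[x]=\frac{1-x^N}{N(1-x)},\qquad g(x)=\prod_{j=1}^{N-1}(1-x\omega^j)^{j/N},\qquad
h(x)=x^{-P}\,\frac{g(x)}{g(1)} .
\]
As $1+\dots+(N-1)=NP$, the $N$-th power of $h(1/u)$ is the polynomial
\begin{equation}\label{hN}
h(1/u)^N=\prod_{j=1}^{N-1}\Bigl(\frac{1-u\omega^{-j}}{1-\omega^{-j}}\Bigr)^{j}.
\end{equation}

\begin{conv}
A \emph{value} of $h(1/u)$ is any $N$-th root of (\ref{hN}). The \emph{principal
value} is obtained by taking principal powers in $g$. It is analytic near the positive
real axis, and equals $1$ at $u=1$.
\end{conv}

\begin{lem}\label{det}
For $A=X$, $Y$ or $Z$ we have
$\det\Psi_p(A)=\prod_{\lambda^N=1}\Psi_p(\lambda)=h(1/u)^{-N}$.
\end{lem}

\begin{proof}
The first equality is clear, so we may take $A=X$. By (\ref{iter}), for $0\leq n,d<N$
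the $(n,d)$ entry of $\Psi_p(X)$ is
\[
\omega^{(n-d)^2/2}\,w_p(n-d)
=\omega^{n^2/2}w_p(n)\cdot Q_d(\omega^{-n})\cdot\omega^{d^2/2}v^{-d}.
\]
Since $Q_d$ is monic of degree $d$, $\det(Q_d(\omega^{-n}))$ is the Vandermonde
determinant $\det(\omega^{-nd})$. So, with $C$ independent of $p$,
\[
\det\Psi_p(X)=C\prod_{n=0}^{N-1}v^{-n}w_p(n)=C\prod_{j=1}^{N-1}(1-u\omega^{-j})^{-j}.
\]
As $p\to(1,0)$, $\Psi_p(X)$ tends to the identity. This gives $C$, and we conclude by
(\ref{hN}).
\end{proof}

\begin{lem}\label{orth}
Let $p'=(u/\omega,v)$. Then
$\displaystyle [u]\sum_n\omega^{-nd}\,\frac{w_p(n-d)}{w_{p'}(n)}=\delta_N(d)$.
\end{lem}

\begin{proof}
Take $1\leq d\leq N$. We have $w_{p'}(n)=w_p(n)(1-u\omega^n)/(1-u)$. By (\ref{iter}),
the summand is therefore $(1-u)v^{-d}$ times the value at $t=\omega^{-n}$ of
$tQ_d(t)/(t-u)$. This is a monic polynomial of degree $d$ without constant term. So
the sum is $0$ for $d<N$, and $N(1-u)v^{-N}=1/[u]$ for $d=N$.
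\end{proof}

\begin{prop}\label{sum}
Let $p_k=(u_k,v_k)\in\Gamma$, $1\leq k\leq5$, satisfy
\begin{equation}\label{five}
u_1=u_4u_5,\qquad u_2=u_4u_3,\qquad v_5=u_3v_1,\qquad v_3=u_5v_2,\qquad v_4=v_1v_2 .
\end{equation}
Write $w_k=w_{p_k}$ and $I(m,n)=\{(a,s,b)\in\mz_N^3 : a+s=m,\ s+b=n\}$. Then
\begin{equation}\label{durfee}
S(m,n):=\sum_{(a,s,b)\in I(m,n)}\omega^{ab}\,w_5(a)\,w_4(s)\,w_3(b)
=c\;w_1(m)\,w_2(n)
\end{equation}
for all $m,n$, where $c=S(0,0)$. Moreover
\begin{equation}\label{cN}
c^N=\frac{h(1/u_1)^N\,h(1/u_2)^N}{h(1/u_3)^N\,h(1/u_4)^N\,h(1/u_5)^N}\neq0 .
\end{equation}
\end{prop}

\begin{proof}
Call the summand $T(a,s,b)$. On $I(m,n)$ we have
\[
1-u_1\omega^m=(1-u_5\omega^a)+u_5\omega^a(1-u_4\omega^s).
\]
Multiply by $T(a,s,b)$. Apply (\ref{rec}) to $w_5$ in the first term, and to $w_4$ and
then $w_3$ in the second. Since $v_5=v_1u_3$ and $u_5v_4=v_1v_3$, we get
\[
(1-u_1\omega^m)\,T(a,s,b)
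=v_1\,u_3\omega^b\;T(a-1,s,b)+v_1\,(1-u_3\omega^{b+1})\;T(a,s-1,b+1).
\]
Sum over $I(m,n)$. Both $(a-1,s,b)$ and $(a,s-1,b+1)$ run through $I(m-1,n)$, so each
term $T(a',s',b')$ of $S(m-1,n)$ receives the coefficient
$v_1u_3\omega^{b'}+v_1(1-u_3\omega^{b'})=v_1$. Thus
\[
(1-u_1\omega^m)\,S(m,n)=v_1\,S(m-1,n),
\]
which by (\ref{rec}) means $S(m,n)=w_1(m)S(0,n)$. The relations (\ref{five}) and the
sum are unchanged under the exchange $p_1\leftrightarrow p_2$,
$p_3\leftrightarrow p_5$, $m\leftrightarrow n$. Hence also $S(0,n)=w_2(n)S(0,0)$, and
(\ref{durfee}) follows.

Now multiply (\ref{durfee}) by
$\omega^{(m-n)^2/2}Z^mX^n=\omega^{(m^2+n^2)/2}X^nZ^m$ and sum over $m,n$. On $I(m,n)$
we have $ab+(m-n)^2/2=(a^2+b^2)/2$, and $Z^mX^n=\omega^{s^2/2}Z^aY^sX^b$ by
(\ref{XYZ}). The result is the Faddeev--Kashaev identity
\[
\Psi_{p_5}(Z)\,\Psi_{p_4}(Y)\,\Psi_{p_3}(X)=c\;\Psi_{p_2}(X)\,\Psi_{p_1}(Z).
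\]
Taking determinants and using Lemma \ref{det} gives (\ref{cN}).
\end{proof}

\section{The Heisenberg double and its canonical element}\label{double}

\subsection{The element $R_\omega$}

We first recall where the definitions come from \cite[\S4]{K2}. Put $q=e^{-\hbar}$. The
$\hbar$-adic Borel algebra has generators $H,D$, with $[H,D]=D$, $H$ primitive, and
$\Delta(D)=1\otimes D+D\otimes e^{\hbar H}$. Its dual has generators $\bar H,\bar D$
such that $\bar H^m\bar D^n$ is the basis dual to
$H^mD^n/(m!\,(1-q)\cdots(1-q^n))$. So the canonical element of the Heisenberg double is
the twisted $q$-dilogarithm
\begin{equation}\label{Rh}
R_\hbar=e^{H\otimes\bar H}\sum_{n\geq0}\frac{\xi^n}{(1-q)\cdots(1-q^n)},\qquad
\xi=D\otimes\bar D .
\end{equation}
In the double, $E=e^{\hbar H}$, $\bar E=e^{-\bar H}$, $D$ and $\bar D$ satisfy
\begin{equation}\label{Hrel}
\begin{gathered}
DE=qED,\qquad \bar D\bar E=q\bar E\bar D,\qquad E\bar E=q\bar EE,\\
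D\bar E=\bar ED,\qquad E\bar D=q\bar DE,\qquad D\bar D-\bar DD=(1-q)E .
\end{gathered}
\end{equation}
These facts motivate what follows, but no proof depends on them.

\smallskip

From now on $q=\omega^{-1}$. As in \cite[\S4.2]{B}, let $\Hb$ be the $\mc$-algebra with
generators $E^{\pm1},\bar E^{\pm1},D,\bar D$, subject to (\ref{Hrel}) and
$D\bar D=q\bar DD$. The generators commute up to powers of $q$, so their $N$-th powers
are central. The series in (\ref{Rh}) is replaced by the finite sum
\[
F(x,r)=\sum_{n=0}^{N-1}\frac{x^n}{(1-qr)\cdots(1-q^nr)},\qquad r^N=1-x^N .
\]
Since $(-v/u)/(1-q^s/u)=\omega^sv/(1-u\omega^s)$, we have, term by term,
\begin{equation}\label{FPsi}
F\bigl(-(v/u)\,\omega^{-1/2}A,\ 1/u\bigr)=\Psi_p(A),\qquad p=(u,v)\in\Gamma .
\end{equation}

\begin{defi}
Let $\mathcal{E}$ be the algebra obtained from $\Hb\otimes\Hb$ by adjoining central
elements $\kappa,\bar\kappa,r,\eta$, and the inverses of $r$ and of $1-q^sr$ for
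$0<s<N$, with the relations
\[
\kappa^N=E^N\otimes1,\qquad \bar\kappa^N=1\otimes\bar E^N,\qquad r^N=1-\xi^N,\qquad
\eta^N=h(r)^N .
\]
The \emph{canonical element} is $R_\omega=\Upsilon_\omega\Psi_\omega\in\mathcal{E}$,
where
\[
\Upsilon_\omega=\frac1N\sum_{i,j}\omega^{ij}\,\kappa^{-i}\bar\kappa^{-j}\,
E^i\otimes\bar E^j,\qquad \Psi_\omega=\eta\,F(\xi,r).
\]
\end{defi}

The factor $\Upsilon_\omega$ is that of \cite[\S4.2.1]{B}. In \cite[\S4.2.2]{B},
$\Psi_\omega$ is introduced as the series $\Phi(\xi)^{-1}$, where
\[
\Phi(x)=(1-x^N)^{P/N}\prod_{k=1}^{N-1}(1-q^kx)^{-k/N}
\]
comes from the asymptotics of the $q$-dilogarithm \cite{BR}. The next lemma serves
only to show that the two definitions agree.

\begin{lem}
Near $x=0$, with the principal values of $r=(1-x^N)^{1/N}$ and of $h$, we have
$\Phi(x)^{-1}=h(r)F(x,r)$.
\end{lem}

\begin{proof}
Comparing exponents gives $(1-x)\Phi(qx)=r\Phi(x)$ and $\prod_j\Phi(q^jx)=1$. In
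$F(x,r)-rF(qx,r)$, the term of index $n\geq1$ is $x$ times the term of index $n-1$ of
$F(x,r)$. The term of index $0$ is $1-r=x^N/\prod_{s=1}^{N-1}(1-q^sr)$, which is $x$
times the last term of $F(x,r)$. So $rF(qx,r)=(1-x)F(x,r)$, and $F\Phi$ is invariant
under $x\mapsto qx$. For $x\neq0$, (\ref{FPsi}) and Lemma \ref{det} at $p=(1/r,-x/r)$
now give
\[
(F\Phi)^N=\prod_jF(q^jx,r)=h(r)^{-N}.
\]
Thus $h(r)F\Phi$ is continuous with values in the $N$-th roots of unity, and it equals
$1$ at $x=0$.
\end{proof}

\subsection{Explicit description of its representations}

For $a,y\in\mc^*$, the relation $ZY=\omega YZ$ shows that
\[
\pi_{a,y}:\quad E\mapsto a^{-2}Z^{-1},\qquad D\mapsto-\frac ya\,Y^{-1},\qquad
\bar E\mapsto a^{-2}Y,\qquad
\bar D\mapsto\frac{Z^{-1}Y}{ay}=\frac{\omega^{-1/2}X}{ay}
\]
is a representation of $\Hb$. It is irreducible and cyclic. These are the
\emph{normal} representations of \cite{B}. For $p\in\Gamma$ define two operators on
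$\mc^N\otimes\mc^N$, the lower indices labelling rows:
\begin{align*}
L(p)_{\alpha,k}^{i,j}&=\omega^{\alpha j+\alpha^2/2}\;w_p(i-\alpha)\;\delta_N(i+j-k),\\
\bar L(p)_{i,j}^{\alpha,k}&=[u]\;\omega^{-\alpha j-\alpha^2/2}\;
w_{p'}(i-\alpha)^{-1}\;\delta_N(i+j-k).
\end{align*}

\begin{lem}\label{image}
Let $p=(u,v)\in\Gamma$ and let $h_p$ be any value of $h(1/u)$.

\noindent i) We have $\bar L(p)=L(p)^{-1}$.

\noindent ii) If $y/(aa'y')=v/u$, then $\pi_{a,y}\otimes\pi_{a',y'}$ extends to a
representation of $\mathcal{E}$ that sends $R_\omega$ to $h_pL(p)$. This applies in
particular to $\pi_{1,v}\otimes\pi_{1,u}$.
\end{lem}

\begin{proof}
i) The entry $(\bar LL)_{i',j'}^{i,j}$ vanishes unless $i'-i=j-j'$. Call this common
value $d$ and put $n=i'-\alpha$. By Lemma \ref{orth} the entry is
$\omega^{i'd}\delta_N(d)=\delta_N(d)$.

ii) The element $\xi$ goes to $-(v/u)\,\omega^{-1/2}\,Y^{-1}\otimes X$, so $1-\xi^N$
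goes to $u^{-N}\neq1$. We may therefore send $(\kappa,\bar\kappa,r,\eta)$ to
$(a^{-2},a'^{-2},1/u,h_p)$. By (\ref{FPsi}), $\Psi_\omega$ goes to
$h_p\Psi_p(Y^{-1}\otimes X)$. Summing over $i$ in the definition of $\Upsilon_\omega$,
we see that it acts by $e_\alpha\otimes e_l\mapsto e_\alpha\otimes Y^\alpha e_l$. With
$\alpha=i-n$, (\ref{XYZ}) gives
\[
\omega^{n^2/2}\,Y^{-n}e_i\otimes X^ne_j=\omega^{-n\alpha}\,e_\alpha\otimes e_{j+n}
\ \stackrel{\Upsilon_\omega}{\longmapsto}\
\omega^{\alpha j+\alpha^2/2}\,e_\alpha\otimes e_{i+j}.
\]
Multiply by $h_pw_p(n)$ and sum over $n$.
\end{proof}

\section{$6j$-symbols and the canonical element}\label{sixj}

\subsection{The Clebsch--Gordan operators}

Let $(\rho,\mu)$ be a regular pair. By (\ref{prod}), the point
\[
p(\rho,\mu)=\Bigl(\frac{a_\rho y_\mu}{y_{\rho\mu}},\
\frac{y_\rho}{a_\mu y_{\rho\mu}}\Bigr)
\]
lies on $\Gamma$. Fix any value $h_{\rho,\mu}$ of $h(y_{\rho\mu}/(a_\rho y_\mu))$.

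\begin{prop}\label{CG}
Let $p=p(\rho,\mu)$. The maps $K_\alpha(\rho,\mu)$ and $\bar K^\alpha(\rho,\mu)$,
$\alpha\in\mz_N$, given by
\[
K_\alpha e_k=h_{\rho,\mu}\sum_{i,j}L(p)_{\alpha,k}^{i,j}\;e_i\otimes e_j,\qquad
\bar K^\alpha(e_i\otimes e_j)=h_{\rho,\mu}^{-1}\sum_k\bar L(p)_{i,j}^{\alpha,k}\;e_k ,
\]
are bases of ${\rm Hom}_{\W}(V_{\rho\mu},V_\rho\otimes V_\mu)$ and
${\rm Hom}_{\W}(V_\rho\otimes V_\mu,V_{\rho\mu})$ respectively. They satisfy
$\bar K^\alpha K_\beta=\delta_N(\alpha-\beta)\,{\rm id}$ and
$\sum_\alpha K_\alpha\bar K^\alpha={\rm id}$. The transpose of
$K:e_\alpha\otimes e_k\mapsto K_\alpha e_k$ is the image of $R_\omega$ under an
extension of $\pi_{a_\rho,y_\rho}\otimes\pi_{a_\mu,y_\mu}$.
\end{prop}

\begin{proof}
The factor $\delta_N(i+j-k)$ shows that $K_\alpha$ intertwines $E$. The element $D$
acts on $V_\rho\otimes V_\mu$ by $a_{\rho\mu}y_{\rho\mu}(uZ\otimes X+vX\otimes1)$,
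where $p=(u,v)$. For $i+j=k+1$, the coefficient of $e_i\otimes e_j$ in
$(uZ\otimes X+vX\otimes1)K_\alpha e_k$ is
\[
h_{\rho,\mu}\,\omega^{\alpha j+\alpha^2/2}
\bigl(u\omega^{i-\alpha}w_p(i-\alpha)+v\,w_p(i-\alpha-1)\bigr).
\]
By (\ref{rec}) this is its coefficient in $K_\alpha e_{k+1}$, so $K_\alpha$ intertwines
$D$. Thus $K$ is a module map $V_{\rho\mu}^{\oplus N}\to V_\rho\otimes V_\mu$, with
transpose $h_{\rho,\mu}L(p)$. By Lemma \ref{image} i) it is an isomorphism, and the
$\bar K^\alpha$ are the components of its inverse. Since $V_{\rho\mu}$ is simple, both
families are bases. The last claim is Lemma \ref{image} ii).
\end{proof}

\subsection{Computation of the $6j$-symbols}

Let $(\rho,\mu,\nu)$ be a regular triple. By Proposition \ref{CG}, each bracketing of
$V_\rho\otimes V_\mu\otimes V_\nu$ decomposes it into $N^2$ copies of
$V_{\rho\mu\nu}$. This gives two bases of the space of intertwiners. The
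\emph{$6j$-symbol} is the unique matrix $R(\rho,\mu,\nu)$ such that
\begin{equation}\label{def6j}
\bigl(K_\alpha(\rho,\mu)\otimes1\bigr)K_\beta(\rho\mu,\nu)
=\sum_{\gamma,\delta}R(\rho,\mu,\nu)_{\alpha,\beta}^{\gamma,\delta}\;
\bigl(1\otimes K_\delta(\mu,\nu)\bigr)K_\gamma(\rho,\mu\nu).
\end{equation}

\begin{prop}\label{main}
i) The point
\[
p=\Bigl(\frac{y_{\rho\mu\nu}\,y_\mu}{y_{\rho\mu}\,y_{\mu\nu}},\
\frac{y_\rho\,y_\nu}{y_{\rho\mu}\,y_{\mu\nu}}\Bigr)
\]
lies on $\Gamma$, and $R(\rho,\mu,\nu)=h_{\rho,\mu,\nu}\,L(p)$, that is,
\[
R(\rho,\mu,\nu)_{\alpha,\beta}^{\gamma,\delta}
=h_{\rho,\mu,\nu}\;\omega^{\alpha\delta+\alpha^2/2}\;w_p(\gamma-\alpha)\;
\delta_N(\gamma+\delta-\beta).
\]
Here $h_{\rho,\mu,\nu}$ is the value of
$h\bigl(y_{\rho\mu}y_{\mu\nu}/(y_{\rho\mu\nu}y_\mu)\bigr)$ given by (\ref{h5}) below.
The inverse of $R(\rho,\mu,\nu)$ is $h_{\rho,\mu,\nu}^{-1}\bar L(p)$.

\smallskip
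\noindent ii) If all the parameters $a$ and $y$ are positive and $h_{\rho,\mu}$,
$h_{\rho\mu,\nu}$, $h_{\mu,\nu}$, $h_{\rho,\mu\nu}$ are principal values, then so is
$h_{\rho,\mu,\nu}$. The formula remains exact when these five values are continued
along any path of regular triples.
\end{prop}

\begin{cor}\label{maincor}
Every cyclic $6j$-symbol is the image of $R_\omega$ under a representation of
$\mathcal{E}$ that extends a tensor product of two normal representations of $\Hb$.
\end{cor}

\begin{proof}[Proof of the proposition and the corollary]
i) Put
\[
p_1=p(\rho,\mu),\quad p_2=p(\rho\mu,\nu),\quad p_3=p(\mu,\nu),\quad
p_4=p(\rho,\mu\nu),\quad p_5=p,
\]
and let $h_1,\dots,h_4$ be the values of $h$ fixed for the four pairs. Substituting the
coordinates shows that the five monomial relations (\ref{five}) hold. They give
\[
u_4^N(u_5^N+v_5^N)=u_1^N+u_2^Nv_1^N=1-v_1^Nv_2^N=u_4^N ,
\]
so $p_5\in\Gamma$ and Proposition \ref{sum} applies. By (\ref{cN}), the number
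\begin{equation}\label{h5}
h_{\rho,\mu,\nu}=h_5:=\frac{h_1h_2}{c\,h_3h_4}
\end{equation}
is a value of $h(1/u_5)$.

We check that $h_5L(p_5)$ satisfies (\ref{def6j}). Apply both sides to $e_k$ and take
the coefficient of $e_i\otimes e_j\otimes e_l$. Both coefficients vanish unless
$k=i+j+l$. In that case put $m=i-\alpha$, $n=i+j-\beta$ and
$\theta=\alpha j+\beta l+(\alpha^2+\beta^2)/2$. The left side gives
$h_1h_2\,\omega^\theta w_1(m)w_2(n)$. The right side gives
\[
h_3h_4h_5\sum_{\gamma+\delta=\beta}
\omega^{\alpha\delta+\delta l+\gamma(j+l)+(\alpha^2+\gamma^2+\delta^2)/2}\;
w_5(\gamma-\alpha)\,w_4(i-\gamma)\,w_3(j-\delta).
\]
The exponent equals $\theta+(\gamma-\alpha)(j-\delta)$, and
$(\gamma-\alpha,\,i-\gamma,\,j-\delta)$ runs through $I(m,n)$. So this is
$h_3h_4h_5\,\omega^\theta S(m,n)$, and the two sides agree by (\ref{durfee}) and
(\ref{h5}). The formula for the inverse and the corollary now follow from Lemma
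\ref{image}.

\smallskip
ii) The positive triples are parametrized by the connected set $(0,\infty)^6$. On it,
the quotient of $h_5$ by the principal value of $h(1/u_5)$ is continuous and is an
$N$-th root of unity, so it is constant. Take $a_\rho=a_\mu=a_\nu=1$ and
$(y_\rho,y_\mu,y_\nu)=(t^2,t,1)$, and let $t\to0$. All five points $p_k$ tend to
$(1,0)$. Hence $c=S(0,0)$ and the five principal values tend to $1$, and the constant
is $1$. The quotient stays constant along any path, again by continuity.
\end{proof}

\begin{remarks}\label{rems}
1) Put $R^{(k)}=h_kL(p_k)$. The coefficients compared in the proof are the entries of
the two sides of the pentagon equation with parameters
\[
R^{(2)}_{23}\,R^{(1)}_{12}=R^{(5)}_{12}\,R^{(4)}_{13}\,R^{(3)}_{23},
\]
which is therefore proved as well.

\smallskip
\noindent 2) In \cite{B} the function $h$ is given a fixed determination on a cut
plane, whereas the determinant argument there controls only $h_{\rho,\mu,\nu}^N$. The
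formula has to be read as in Proposition \ref{main}, because it cannot hold with five
principal values for all triples. Indeed, take a triple with $u_1=\omega/2$ and
$u_2^N=\sqrt{-1}$. By (\ref{five}),
\[
u_4^N=u_1^N+u_2^N-u_1^Nu_2^N,\qquad u_3^N=u_2^N/u_4^N,\qquad u_5^N=u_1^N/u_4^N ,
\]
so none of $u_2^N,\dots,u_5^N$ is real. Near this triple, $c$ and the principal values
of $h(1/u_2),\dots,h(1/u_5)$ are continuous, while that of $h(1/u_1)$ jumps by a factor
$\omega^{\pm1}$. So (\ref{h5}) with five principal values fails on at least one side of
the cut. The additional condition in \cite[Convention~5.6]{B} does not prevent this: it
can be met by multiplying $y_\rho$ by a power of $\omega$, which changes no $u_k$. The
same phase in the five-term identity is analysed in \cite{I2}, where the normalizing
root is likewise treated as an additional coordinate.
\end{remarks}

\end{document}
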